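\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fit}{\mathbf{F}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\title{The base size of a coprime action on irreducible characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a finite group $A$ act faithfully by automorphisms on a finite group $G$ of coprime order. We prove that $G$ has two irreducible characters whose stabilisers in $A$ intersect trivially, and two conjugacy classes with the same property. Hence $A$ has an orbit of length at least $|A|^{1/2}$ on the irreducible characters of $G$, and this is best possible. Neither group is assumed to be soluble. The orbit bound was previously known when $G$ is abelian and when $A$ has prime power order.
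\end{abstract}

\section{Introduction}

When a finite group $A$ acts faithfully on a set, a \textit{base} is a collection of points whose stabilisers have trivial intersection. Small bases give large orbits, since a base of size $b$ contains a point whose orbit has length at least $|A|^{1/b}$. Suppose that $A$ is a group of automorphisms of a finite group $G$ and that $(|A|,|G|)=1$. Halasi and Podoski \cite{hp} proved that $A$ then has a base of size at most 2 on the elements of $G$.

For questions about character degrees, the relevant action is the one on the set $\Irr(G)$ of complex irreducible characters. This is permutation isomorphic to the action on conjugacy classes, and for non-abelian $G$ its orbits can be much shorter than those on elements. The problem of finding a large orbit on $\Irr(G)$ goes back to Moret\'o \cite{mor}. Writing $m$ for the largest orbit length, he proved that $|A|\leq m^{19}$ when $A$ is a $p$-group and $G$ is soluble. Keller and Yang \cite{ky} obtained $|A|\leq m^{49}$ when both groups are soluble. Recently, Keller \cite{kel} reached the optimal bound $|A|\leq m^2$ for $p$-groups $A$, first for soluble $G$ and then for all $G$. As far as we know, the optimal exponent has remained open for general $A$, even when both groups are soluble. We settle the problem in a stronger form, by finding a base.

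\begin{thm}
\label{main}
Let a finite group $A$ act faithfully by automorphisms on a finite group $G$, where $(|A|,|G|)=1$. Then there exist $\chi,\psi\in\Irr(G)$ such that $A_\chi\cap A_\psi=1$. Equivalently, $A$ has a base of size at most 2 on the conjugacy classes of $G$.
\end{thm}

In particular, the two elements in the theorem of Halasi and Podoski can be chosen so that they remain a base when each is replaced by an arbitrary conjugate. Their theorem for vector spaces is an ingredient of our proof.

\begin{thm}
\label{orbit}
Under the hypotheses of Theorem \ref{main}, the group $A$ has an orbit of length at least $|A|^{1/2}$ on $\Irr(G)$, and also on the conjugacy classes of $G$.
\end{thm}

Neither theorem can be improved. Keller has shown that the exponent $1/2$ is best possible for $p$-groups, for every prime $p$ (see \cite{kel}). For a concrete example, let $G$ be the Frobenius group $\F_{343}\rtimes C_{38}$, and let $A\cong C_3\times C_3$ be generated by the maps $v\mapsto 2v$ and $v\mapsto v^7$. The first map fixes every linear character. The nine remaining characters can be labelled by $\mathbb{Z}/9\mathbb{Z}$ so that the generators act as $i\mapsto i+3$ and $i\mapsto 7i$. Thus no orbit has length greater than 3.

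By Clifford theory, we obtain the following bound on character degrees.

\begin{thm}
\label{degree}
Let $\pi$ be a set of primes, and let $\Gamma$ be a finite group with a normal Hall $\pi'$-subgroup. Then $|\Gamma:O_\pi(\Gamma)|_\pi\leq \chi(1)_\pi^2$ for some $\chi\in\Irr(\Gamma)$.
\end{thm}

Our starting point is Fawcett's construction of a base of size 2 for a primitive group of diagonal type \cite{faw}. A point in that action is a tuple, defined only up to an equivalence. She uses a theorem of Seress \cite{ser} to find a partition of the coordinates into three parts with trivial stabiliser, and she writes $1$, $x$ and $y$ on the parts, where $\{x,y\}$ is a base for the group acting on one coordinate. The multiplicities of the entries survive the equivalence, so the stabiliser of the point must respect the partition and then $x$ and $y$. We face a similar difficulty, because our vectors are defined only up to conjugacy, and Lemma \ref{glue} adapts her construction to it. A new obstacle is that a module may contain too few conjugacy classes to supply any base. In Proposition \ref{linear} we overcome this by dividing a colouring of the coordinates between a vector and an element of the acting group.

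In Section \ref{prelim} we collect facts about coprime action, colourings and simple groups. Section \ref{construct} contains the construction and the proofs of the three theorems, subject to Lemmas \ref{field} and \ref{thick}. These two lemmas are proved in Section \ref{count}, mostly by counting fixed points. Our results rely on the classification of the finite simple groups.

\section{Preliminaries}
\label{prelim}

All groups and modules are finite. We write $\Fit(X)$, $E(X)$ and $\Sol(X)$ for the Fitting subgroup, the layer and the soluble radical of a group $X$. The Feit--Thompson and Schur--Zassenhaus theorems are used without comment. So is Zsigmondy's theorem: if $z\geq 2$, $n\geq3$ and $(z,n)\neq(2,6)$, then $z^n-1$ has a \textit{primitive} prime divisor, that is, one modulo which $z$ has order $n$.

Throughout, $\pi$ is a finite set of primes and $t$ is the least prime not in $\pi$. Every $\pi'$-number other than 1 is therefore at least $t$. We call $H=KA$ a \textit{coprime product} if $K$ is a normal $\pi'$-subgroup and $A$ is a $\pi$-subgroup of $H$. If $H$ acts on a set containing $x$, then $[x]$ denotes the $K$-orbit of $x$, and $A[x]$ denotes the stabiliser of $[x]$ in $A$. Two pairs $(x,y)$ and $(x',y')$ are \textit{equivalent} if some element of $A$ maps $([x],[y])$ to $([x'],[y'])$.

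\begin{lemma}
\label{coprime}
Let the coprime product $H=KA$ act on a set $X$, and let $R\leq A$.
\begin{itemize}
\item[(i)] If $R$ stabilises a $K$-orbit, then $R$ fixes a point of it.
\item[(ii)] We have $K=[K,R]C_K(R)$ and $[K,R,R]=[K,R]$. If $[K,R]\leq N\unlhd K$, then an element of $R$ stabilises $[x]$ if and only if it stabilises the $N$-orbit of $x$.
\item[(iii)] If $K$ is transitive on $X$ and $R$ acts trivially, then $C_K(R)$ is transitive.
\item[(iv)] If $X$ is a vector space, $0\neq w\in X$, and $\eta\neq1$ is a scalar of $\pi$-order that commutes with $K$, then $[\eta w]\neq[w]$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Glauberman's lemma \cite[Lemma 13.8]{isa}, and the equalities in (ii) are standard. If $a\in R$ stabilises $[x]$, then it fixes $x^{nc}$ for some $n\in N$ and $c\in C_K(R)$, and so it fixes $x^n$. The converse is clear. In (iii), the group $[K,R]$ acts trivially. In (iv), if $w^k=\eta w$, then the order of $\eta$ divides that of $k$.
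\end{proof}

By the Glauberman--Isaacs correspondence, a group acting coprimely on $G$ has isomorphic actions on $\Irr(G)$ and on the conjugacy classes of $G$ (see \cite[Theorem 13.24]{isa} and \cite{isa2}). This allows us to specify a character by a pair.

\begin{lemma}
\label{pairs}
Let the coprime product $H=KA$ act on an abelian $\pi'$-group $V$. If $y\in\Irr(V)$ and $h\in K_y$, then there exists $\psi\in\Irr(V\rtimes K)$ with $A_\psi=A[(y,h)]$, where $H$ acts on $K$ by conjugation.
\end{lemma}

\begin{proof}
Extend $y$ to a linear character $\hat y$ of $VK_y$ that is trivial on $K_y$. The map $\varphi\mapsto(\hat y\varphi)^{VK}$ is an $H_y$-equivariant bijection from $\Irr(K_y)$ to the set of irreducible characters of $VK$ over $y$. A complement to $K_y$ in $H_y$ acts coprimely on $K_y$, so some $\varphi$ has the same stabiliser in $H_y$ as the class of $h$. This stabiliser is $K_yC_{H_y}(h)$. Hence the corresponding $\psi$ has stabiliser $KC_{H_y}(h)$ in $H$, as required.
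\end{proof}

Next we consider colourings. By work of Seress \cite{ser} and Dolfi \cite{dol}, summarised in \cite{dhm}, a primitive group of degree $n$ not containing $A_n$ has a 3-colouring with trivial stabiliser, with five exceptions. These are $\mathrm{PGL}_2(5)$, $\mathrm{PSL}_3(2)$, $\mathrm{AGL}_3(2)$, $M_{11}$ and $M_{12}$, of degrees 6, 7, 8, 11 and 12, and for them four colours suffice. For groups of odd order, two colours suffice by Gluck \cite{glu}. Part (i) of the next lemma is due to Halasi and Podoski \cite{hp}. A version of part (ii) for a single odd prime appears in \cite[Section 5]{kel}.

\begin{lemma}
\label{colour}
Let the coprime product $H=KA$ act on a set $\Omega$ of size $n$.
\begin{itemize}
\item[(i)] If $A$ is transitive, then there is a colouring with at most $t$ colours whose stabiliser in $A$ acts trivially on $\Omega$.
\item[(ii)] If $K$ is transitive and $n\geq2$, then there is a non-constant colouring $c$ with at most three colours such that $A[c]$ acts trivially on $\Omega$.
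\end{itemize}
\end{lemma}

\begin{proof}
We may assume that the action is faithful, and we use induction on $n$.

(i) Suppose that $A$ is primitive. If $t=2$, apply Gluck's theorem. If $t\geq3$ and $A_n\leq A$, then $n<t$. Otherwise the quoted result applies, since the five exceptions have order divisible by 6 and so occur only for $t\geq5$. If $A$ is imprimitive, take suitable colourings $c_0$ of one block and $\bar c$ of the set of blocks, with colours in $\mathbb{Z}/t\mathbb{Z}$. As $t$ does not divide $|A|$, the colourings $c_0+j$ lie in distinct orbits of the block stabiliser. Give each block $\Sigma$ a translate of $c_0+\bar c(\Sigma)$.

(ii) We need a non-constant colouring whose stabiliser in $H$ is a $\pi'$-group. Suppose that $H$ is primitive. If $H$ is one of the five exceptions, or $A_n\leq H$ and $n\geq5$, then the non-trivial normal Hall subgroup $K$ equals $H$, and any colouring will do. If $n=4$, then $2\notin\pi$, and we use colour classes of sizes 2, 1 and 1. In all other cases there is a 3-colouring with trivial stabiliser.

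If $H$ is imprimitive, then $A$ fixes a block $\Sigma$. Take suitable colourings $c_0$ of $\Sigma$ and $\bar c$ of the set of blocks. Give $K$-translates of $c_0$ to the blocks in one non-empty colour class of $\bar c$, and use two different constant colourings for the other two classes. If $c$ is the result and $a\in A[c]$, then $a$ stabilises $[\bar c]$ and $[c_0]$. So $a$ fixes every block and is trivial on $\Sigma$. By Lemma \ref{coprime}(iii), it is trivial on every block.
\end{proof}

The last lemma of this section follows an argument from \cite[Section 5]{kel}.

\begin{lemma}
\label{simple}
Let $S$ be a non-abelian simple $\pi'$-group, and let $C$ be a $\pi$-subgroup of $\Aut(S)$. Then $|S|$ has distinct prime divisors $\rho_1,\rho_2\equiv1\pmod{|C|}$ such that no non-trivial element of $C$ centralises an element of order $\rho_1$ or $\rho_2$.
\end{lemma}

\begin{proof}
Assume that $C\neq1$. By \cite[Theorem 2.5.12 and Proposition 4.9.1]{gls}, the group $S$ has Lie type over a field of order $q=\ell^f$ with $\ell$ prime, and $C$ is cyclic of order dividing $f$. Moreover, the centraliser in $S$ of an element of $C$ of prime order $s$ embeds in the inner-diagonal group of the same type over the field of order $q_0=q^{1/s}$. Here $s$ is odd, and $s\geq5$ unless $S$ is a Suzuki group.

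Let $\rho_1$ and $\rho_2$ be primitive prime divisors of $\ell^f-1$ and $\ell^{2f}-1$, replacing $2f$ by $4f$ for Suzuki groups. They exist and divide $|S|$, and the order of $q_0$ modulo $\rho_i$ is a multiple of $s$. Suppose that $\rho_i$ divides the order of the centraliser. By the order formulae, the order of $q_0$ modulo $\rho_i$ then divides 4 in the Suzuki case, and otherwise divides $6d$ for a degree $d$ of the untwisted Weyl group. But a prime $s\geq5$ dividing such a degree divides $|S|$. In both cases we have a contradiction.
\end{proof}

\section{Base sizes for coprime actions}
\label{construct}

To begin, let a coprime product $H=KA$ act on a direct product of groups, permuting the set $\Omega$ of factors transitively. Let $O$ be a $K$-orbit on $\Omega$, let $A_O$ be its stabiliser in $A$, and let $X_O$ be the product of its members. By Lemma \ref{coprime}(i), the group $A_O$ fixes some $W\in O$. For each $W'\in O$, choose $k\in K$ with $W^k=W'$. To \textit{put $w$ on $W'$}, where $w\in W$, is to use $w^k$ as the entry in $W'$. The number of entries of $x\in X_O$ lying in a given $K$-orbit depends only on $[x]$. This is the invariant that we need for Fawcett's construction.

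\begin{lemma}
\label{glue}
Suppose that $|O|\geq2$, and let $w,w'\in W$ be non-trivial with $[w]\neq[w']$. Then $X_O$ contains $t$ pairs $(x,y)$, pairwise inequivalent for $KA_O$, with the following properties.
\begin{itemize}
\item[(i)] Each non-trivial entry is obtained by putting $w$ or $w'$ on a factor, and both occur in the pair. The support of $y$ is properly contained in that of $x$.
\item[(ii)] The group $A_O[x]\cap A_O[y]$ fixes $[w]$, $[w']$ and every member of $O$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n=|O|$, so that $n\geq t$. Let $\Delta_0,\Delta_1,\Delta_2$ be the colour classes given by Lemma \ref{colour}(ii). After refining, we may assume that none is empty if $n\geq3$. Number them so that $\Delta_0$ and $\Delta_2$ are non-empty, and so that $|\Delta_1|\neq|\Delta_2|$ unless all three have the same size.

Define $y$ by putting the identity on $\Delta_0$, $w'$ on $\Delta_1$ and $w$ on $\Delta_2$. An element of $A_O[y]$ that fixes $[w]$ stabilises the $K$-orbit of $(\Delta_0,\Delta_1,\Delta_2)$, so it is trivial on $O$. Define $x_j$ by putting $w'$ on some $j$ factors and $w$ on the others.

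If $|\Delta_1|\neq|\Delta_2|$, then multiplicities show that $A_O[y]$ fixes $[w]$. The pairs $(x_j,y)$ with $1\leq j\leq t$ therefore satisfy (i) and (ii). They are distinguished by the multiplicity of $[w]$ in $x_j$.

Otherwise 3 divides $n$, so $t\leq3$. Let $y'$ agree with $y$ on $\Delta_2$ and be trivial elsewhere, and consider $(x_0,y)$, $(x_1,y)$ and $(y,y')$. Each of $A_O[x_0]$, $A_O[x_1]$ and $A_O[y']$ fixes $[w]$, so these pairs satisfy (i) and (ii). They are distinguished by the multiplicities in their first members.
\end{proof}

Having $t$ pairs lets us pass from one $K$-orbit to all of $\Omega$.

\begin{lemma}
\label{top}
Suppose that $t$ pairwise inequivalent pairs in $X_O$ are given. Then there is a pair $(x,y)$ in the whole product whose projection to each $K$-orbit on $\Omega$ is an $A$-translate of a given pair, and such that $A[x]\cap A[y]$ stabilises each $K$-orbit on $\Omega$.
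\end{lemma}

\begin{proof}
Colour the set of $K$-orbits as in Lemma \ref{colour}(i), and use a translate of the $j$-th pair on each orbit of colour $j$. Then $A[x]\cap A[y]$ preserves the colouring.
\end{proof}

For products of simple groups, a single element is enough.

\begin{prop}
\label{layer}
Let $H=KA$ be a coprime product, and let $E=E(K)$. There exists $\bar g\in E/Z(E)$ such that $A[\bar g]$ centralises $E$.
\end{prop}

\begin{proof}
Assume that $E\neq1$, so that $t=2$. An automorphism of $E$ that is trivial on $E/Z(E)$ is trivial, so we may treat each $H$-orbit of simple factors of $E/Z(E)$ separately. Apply Lemma \ref{simple} to the group induced by $A_O$ on $W$. Choose $w_1,w_2,z\in W$, where $w_i$ has order $\rho_i$ and $z$ has a third prime order.

If $|O|=1$, let $x_i=w_i$. Otherwise define $x_i$ by putting $w_i$ on a non-empty colour class from Lemma \ref{colour}(ii), and $z$ and 1 on the other two. Element orders show that $(x_1,x_1)$ and $(x_2,x_2)$ are inequivalent, and that $A_O[x_i]$ is trivial on $O$ and fixes $[w_i]$. By Lemmas \ref{coprime}(i) and \ref{simple}, this group centralises $W$. By Lemma \ref{coprime}(iii), it centralises $X_O$. Now apply Lemma \ref{top}.
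\end{proof}

We turn to modules. Let $H=KA$ be a coprime product, and suppose that
\begin{equation}\label{hyp}
\begin{array}{c}
V=V_1\oplus\cdots\oplus V_l \mbox{ is a faithful $H$-module of $\pi'$-order,}\\
\mbox{each $V_i$ is irreducible, and } C_V(O_\pi(H))=0.
\end{array}
\end{equation}
Each $V_i$ is regarded as a module over its prime field, and these fields may differ. Write each $V_i$ as induced from a primitive module. The resulting summands are permuted transitively by $H$, and we call them \textit{blocks}.

Fix a block $W$, of characteristic $p$, and let $L=\hat K\hat A$ be the primitive linear group that its stabiliser induces on it, written as a coprime product. Then $O_\pi(L)\neq1$. Indeed, otherwise the sum of the $O_\pi(H)$-orbit of a non-zero vector of $W$ would be a non-zero fixed vector. By primitivity, $Z(\Fit(O_\pi(L)))$ spans a field. Choose a field $\F\subseteq\mathrm{End}(W)$ that contains it and is maximal subject to being normalised by $L$. Define
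$$
\begin{array}{c}
L_0=C_L(\F),\qquad K_0=\hat K\cap L_0,\qquad \F_0=C_\F(\hat K),\\[2pt]
B=O_\pi(L_0),\qquad P=\Fit(K_0),\qquad D=C_{L_0}(P).
\end{array}
$$
Write $\F_0^\times=Y\times T$, where $Y$ is a $\pi$-group and $T$ is a $\pi'$-group. Let $C$ be the group of automorphisms of $\F$ induced by $\hat A$, and note that it is faithful on $\F_0$. We make conjugate choices for conjugate blocks, and add a subscript $W$ when necessary. We call $W$ \textit{thin} if $B$ and $P$ consist of scalars in $\F$, and \textit{thick} otherwise. For a thin block, $D=L_0$.

\begin{lemma}
\label{basic}
\begin{itemize}
\item[(i)] If $X\unlhd L$ and $X\leq L_0$, then the $\F$-span of $X$ is a full matrix algebra over $\F$. In particular, $X$ is scalar if it is abelian.
\item[(ii)] $Y\neq1$.
\item[(iii)] $\Sol(\hat K)\cap D$ is scalar. If $W$ is thin, then $\Sol(\hat K)$ stabilises $\F w$ for some $0\neq w\in W$.
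\end{itemize}
\end{lemma}

\begin{proof}
(i) The span is normalised by $L$, so it is simple by primitivity. Its centre is $\F$ by maximality.

(ii) If $2\in\pi$, then $-1\in Y$. Otherwise $O_\pi(L)$ is soluble, and so $1\neq Z(\Fit(O_\pi(L)))\leq Y$.

(iii) The Fitting subgroup of $\Sol(\hat K)\cap D$ lies in $P$ and so is central. Hence this soluble group is abelian, and (i) applies. If $W$ is thin, then $\Sol(\hat K)$ is generated by scalars and one semilinear map $g$. Moreover, $g^n$ is scalar, where $n$ is the order of the associated field automorphism. As norms are surjective, some scalar multiple of $g$ has order $n$, and this multiple fixes a non-zero vector by Galois descent.
\end{proof}

The next two lemmas provide $t$ colours for thin and thick blocks respectively. We prove them in Section \ref{count}.

\begin{lemma}
\label{field}
The group $C$ has at least $t$ regular orbits on the disjoint union of $Y$ and $T$.
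\end{lemma}

\begin{lemma}
\label{thick}
If $W$ is thick, then it contains $t$ pairwise inequivalent pairs $(w,w')$ such that $\hat A[w]\cap\hat A[w']\leq D$ and $\{w,w'\}$ is a base for $B$.
\end{lemma}

Assuming these, we can carry out the main construction.

\begin{prop}
\label{linear}
Suppose that (\ref{hyp}) holds and that $E(K)=1$. Then there exist $x,y\in V$ and $k\in K_y$ such that
$$A[x]\cap A[y_1]\cap\cdots\cap A[y_l]\cap A[k]=1,$$
where $y_i$ is the component of $y$ in $V_i$.
\end{prop}

\begin{proof}
For each thin block $W$, let the Hall $\pi'$-subgroup of $\F_W^\times$ act naturally on $W$ and trivially on the other blocks. Let $U$ be the direct product of these groups, and let $K^*=UK$. Then $K^*A$ is a coprime product, and we write $A^*[v]$ for the stabiliser in $A$ of the $K^*$-orbit of $v$.

\underline{Step 1}: choosing vectors $x_i,y_i\in V_i$.

Let $O$ be a $K$-orbit of blocks of $V_i$, and let $W\in O$ be fixed by $A_O$. Whenever a thin block $W'$ receives a non-zero entry in $x_i$ and a zero entry in $y_i$, we also give it a \textit{label} $\mu_{W'}\in T_{W'}$. There are three cases.

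(a) Suppose that $W$ is thick. If $|O|=1$, take the pairs from Lemma \ref{thick}. Otherwise take one such pair $(w,w')$, where we may assume that $w\neq0$. If $w'=0$ or $[w']=[w]$, replace $w'$ by $\eta w$ for some $1\neq\eta\in Y$. The pair retains the two properties in Lemma \ref{thick}, since $B$ commutes with $\hat K$. Lemma \ref{glue} now gives $t$ pairs. In either event, define $(x_i,y_i)$ by Lemma \ref{top}.

(b) Suppose that $W$ is thin and $|O|\geq2$. Take $w$ from Lemma \ref{basic}(iii). Take $1\neq\eta\in Y$, lying in a regular $C$-orbit if possible. Define $(x_i,y_i)$ by applying Lemmas \ref{glue} and \ref{top} to $w$ and $\eta w$, for the group $K^*A$. If $C$ has no regular orbit on $Y$, choose all labels in regular $C$-orbits, as Lemma \ref{field} allows. Otherwise let all labels be 1.

(c) Suppose that $W$ is thin and $|O|=1$. Take $w$ as in (b), and take representatives $c_1,\ldots,c_t$ of distinct regular orbits from Lemma \ref{field}. Identify the blocks of $V_i$ with $W$ by elements of $A$, and colour them as in Lemma \ref{colour}(i). Let every entry of $x_i$ be $w$. On a block of colour $j$, let the entry of $y_i$ be $c_jw$ if $c_j$ was taken from $Y$. If $c_j$ was taken from $T$, let the entry be 0 and the label be $c_j$.

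Put $x=\sum x_i$, $y=\sum y_i$ and
$$R=\bigcap_i\big(A^*[x_i]\cap A^*[y_i]\big),\qquad N=[K,R].$$
In cases (a) and (b), the group $R$ fixes every block. In case (a), it acts on each block $W$ as a subgroup of $D_W$. This holds by construction for one block in each $K$-orbit, and it extends to the others by Lemma \ref{coprime}(iii). In case (b), $R$ fixes the orbits of $w$ and $\eta w$, so it fixes $\eta$ by Lemma \ref{coprime}(iv). The same applies on every $K$-orbit of blocks.

\underline{Step 2}: the action of $N$.

Let $J$ consist of the elements of $K$ that fix every block $W$ and act on it as elements of $D_W$. Then $J\unlhd H$, and $\Fit(J)$ acts on each block as a subgroup of $P_W$. Thus $\Fit(J)\leq Z(J)$. Since $E(J)=1$ and the generalised Fitting subgroup contains its centraliser, $J$ is abelian. By Lemma \ref{basic}(i), it is scalar on each block.

In each $V_i$, either $K$ or $R$ fixes every block, so $N$ fixes every block. On a thick block $N$ acts inside $D_W$, and on a thin block its derived subgroup acts inside $L_0=D_W$. So the derived subgroup of $N$ lies in $J$. Hence $N$ is soluble, and it acts on each block inside $\Sol(\hat K)$. By Lemma \ref{basic}(iii), $N$ is scalar on each thick block. As $R$ is $\F$-linear there and $N=[N,R]$, we conclude that $N$ is trivial on each thick block.

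\underline{Step 3}: arranging that $R$ fixes $x$ and $y$.

We have $[K^*,R]\leq UN\unlhd K^*$, so $R$ stabilises the $UN$-orbit of each $x_i$ and $y_i$. In case (a), this already says that $R$ fixes them.

In cases (b) and (c), we have $y_i=\delta x_i$, where $\delta$ multiplies each block $W$ by some $\delta_W\in Y_W\cup\{0\}$, and $\delta_W=0$ outside the support of $y_i$. The map $\delta$ commutes with $UN$. If $a\in R$, then $x_i^a=x_i^u$ and $y_i^a=y_i^{u'}$ for some $u,u'\in UN$, and so $\delta^ax_i^u=\delta x_i^{u'}$. Applying Lemma \ref{coprime}(iv) on each block gives $\delta^a=\delta$.

Choose $u\in UN$ such that $R$ fixes $x_i^u$, and replace $(x_i,y_i)$ by $(x_i^u,y_i^u)$. Now $R$ fixes $x$ and $y$. We have not changed $R$, $\delta$ or the supports. For each thin block, $N$ still stabilises $\F_Wx_W$, where $x_W$ is the entry of $x$ in $W$.

\underline{Step 4}: recording the labels.

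Let $M$ be the direct product of the groups $T_W$ over the labelled blocks, and let $\mu\in M$ be the tuple of labels. The group $R$ acts on $M$. For $n\in N$ and a labelled block $W$, write $x_W^n=\beta_Wx_W$, and let $\nu(n)_W$ be the norm of $\beta_W$ from $\F$ to $\F_0$. Since $N$ is a $\pi'$-group that centralises $\F_0$, this defines a homomorphism $\nu:N\to M$. It commutes with the action of $R$, since $R$ fixes $x$. Let $M_0=\nu(N_y)$, which is $R$-invariant.

Let $R_1$ be the stabiliser in $R$ of the coset $\mu M_0$. By Lemma \ref{coprime}(i), $R_1$ fixes some $\mu'\in\mu M_0$. Choose $k\in N_y$ with $\mu=\mu'\nu(k)$. Choose $\tau\in U$ having norm $\mu_W$ on each labelled block $W$ and equal to 1 elsewhere. We claim that $\tau x$, $y$ and $k$ satisfy the proposition. Let
$$R_0=A[\tau x]\cap A[y_1]\cap\cdots\cap A[y_l]\cap A[k],$$
and note that $R_0\leq R$.

Let $a\in R_0$. By Lemma \ref{coprime}(ii), we have $\tau^ax=(\tau x)^a=(\tau x)^n$ for some $n\in N$. So $n$ fixes $x_W$ for each unlabelled block $W$. Now $n$ commutes with the maps $\delta$ and is trivial on thick blocks, while $y$ vanishes on labelled blocks. Hence $n\in N_y$. Taking norms on the labelled blocks gives $\mu^a=\mu\nu(n)$, so $a\in R_1$. Also, $k^a$ is conjugate to $k$ under $N$, so $a$ fixes $\nu(k)$. Therefore $R_0$ fixes $\mu$.

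\underline{Step 5}: conclusion.

In case (c), the group $R_0$ fixes $\delta$ and $\mu$, so it preserves the colouring and fixes every block. On each block it fixes an element of a regular $C$-orbit, so it is $\F$-linear. In case (b), it fixes such an element (either $\eta$ or a label) on some block of each $K$-orbit. So it is $\F$-linear on all blocks by Lemma \ref{coprime}(iii).

Thus $R_0$ acts inside $D_W$ on every block, and so $[K,R_0]\leq J$. As $J$ is scalar on each block, $[K,R_0]=[K,R_0,R_0]=1$. Hence $R_0$ acts inside $B_W$ on every block, and it fixes $x$ and $y$. Because $R_0$ commutes with $K$, it fixes the vectors used in Step 1, namely $w$ and $w'$ in case (a) and $w$ in cases (b) and (c). These form a base for $B$. So $R_0$ is trivial on one block in each $K$-orbit, and hence on $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $A$, let $\pi$ be the set of prime divisors of $|A|$, and let $G$ be a counterexample of least order. Put $\Gamma=G\rtimes A$, so that $O_\pi(\Gamma)=C_A(G)=1$. If $X$ is an abelian minimal normal subgroup of $\Gamma$, then $X\leq G$, and $B_X=C_A(G/X)$ is non-trivial by minimality. As $XB_X\unlhd\Gamma$, the Frattini argument gives $\Gamma=XN_\Gamma(B_X)$. Since $B_X$ is not normal, $X\nleq\Phi(\Gamma)$. Thus $\Phi(\Gamma)=1$.

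By Gasch\"utz's theorem \cite[III.4.4 and III.4.5]{hup}, the group $\Fit(\Gamma)$ is a direct product of abelian minimal normal subgroups and has a complement $H$. We may assume that $H=KA$, where $K=H\cap G$. Each $B_X$ centralises $K$, so it lies in $O_\pi(H)$, and it acts non-trivially on $X$. Hence $O_\pi(H)$ fixes no non-zero vector of the completely reducible $H$-module $\hat V=\Irr(\Fit(\Gamma))$, which we write additively.

Let $E=E(K)$, and let $H_1=C_H(E)=K_1A_1$, where $K_1=C_K(E)$ and $A_1=C_A(E)$. Then $O_\pi(H)\leq H_1\unlhd H$ and $E(K_1)=1$. The kernel of $H_1$ on $\hat V$ is normal in $\Gamma$. Its intersection with $K$ has trivial Fitting subgroup and trivial layer, so the kernel lies in $O_\pi(\Gamma)=1$. Let $V_1,\ldots,V_l$ represent the isomorphism classes of irreducible $H_1$-submodules of $\hat V$. Then Proposition \ref{linear} applies to $H_1$ and $\bigoplus V_i$, and it gives $x$, $y_1,\ldots,y_l$ and $k\in K_1$.

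Let $I$ be the set of $i$ such that $V_i$ has multiplicity 1 in $\hat V$. For $i\in I$, the perfect group $E$ acts on $V_i$ through the field $\mathrm{End}_{H_1}(V_i)$, and hence trivially. For $i\notin I$, let $y_i'$ correspond to $y_i$ in a second copy of $V_i$. Take $\bar g$ from Proposition \ref{layer}, with preimage $g\in E$, and set
$$x'=x+\sum_{i\notin I}y_i',\qquad y'=\sum_{i\in I}y_i,\qquad h=kg.$$
Then $h\in K_{y'}$. By Lemma \ref{pairs}, there are $\chi,\psi\in\Irr(G)$ with $A_\chi=A[x']$ and $A_\psi=A[(y',h)]$.

Let $a\in A_\chi\cap A_\psi$. The image of $h$ in $K_1E/K_1\cong E/Z(E)$ is $\bar g$, so $a\in A_1$. As $[K,A_1]\leq K_1$, Lemma \ref{coprime}(ii) shows that $a$ stabilises the $K_1$-orbits of $x'$, $y'$ and $h$. Since $H_1$ centralises $g$, the element $a$ therefore stabilises the $K_1$-orbits of $x$, of every $y_i$ and of $k$. So $a=1$, a contradiction.
\end{proof}

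\begin{proof}[Proofs of Theorems \ref{orbit} and \ref{degree}]
The first follows from $|A|\leq|A:A_\chi||A:A_\psi|$. For the second, write $\Gamma=G\rtimes A$, where $G$ is the normal Hall $\pi'$-subgroup. Then $C_A(G)=O_\pi(\Gamma)$, so $|\Gamma:O_\pi(\Gamma)|_\pi\leq|A:A_\theta|^2$ for some $\theta\in\Irr(G)$. The $\pi$-number $|A:A_\theta|$ divides the degree of every irreducible character of $\Gamma$ over $\theta$.
\end{proof}

\section{Counting results}
\label{count}

It remains to prove Lemmas \ref{field} and \ref{thick}. We work with a single block $W$, and from now on we write $L=KA$ in place of $L=\hat K\hat A$. Let $I_n(z)$ be the number of monic irreducible polynomials of degree $n$ over a field of order $z$. Recall that $I_n(z)\geq z$ unless $n=z=2$.

\begin{proof}[Proof of Lemma \ref{field}]
Let $n=|C|$ and $|\F_0|=z^n$, so that $z\geq t$. Let $r_Y$ and $r_T$ be the numbers of regular orbits on $Y$ and $T$. If $n=1$, then either $|T|\geq t$, or $T=1$ and $|Y|+|T|=z$. So let $n>1$. If $t=2$, then $n$ is odd, so a primitive prime divisor of $z^n-1$ is congruent to 1 modulo $2n$. The elements of that order form at least two regular orbits. We may therefore assume that $2\in\pi$, so that $z$ is odd.

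\underline{Case 1}: $n$ is a power of a prime $s$.

Put $u=z^{n/s}$. Write $u-1=\alpha\alpha'$ and $(z^n-1)/(u-1)=\beta\beta'$, where $\alpha,\beta$ are $\pi$-numbers and $\alpha',\beta'$ are $\pi'$-numbers. Then
$$nr_Y=\alpha(\beta-1),\qquad nr_T=\alpha'(\beta'-1).$$
If $\beta'=1$, then $r_Y\geq2z^{n/2}/n\geq z$. If $\beta'>1$ and $\alpha'>1$, then $r_T$ is a positive multiple of $\alpha'$, so $r_T\geq t$. Hence we may assume that $\beta'\geq t$ and $\alpha=u-1$.

If $n=2$, then $\beta$ is even, so $z-1\geq2(\beta'-1)$, and $r_Y+r_T\geq3(\beta'-1)/2\geq\beta'$. If $n\geq3$, then
$$n(r_Y+r_T)=(u-1)\beta+\beta'-u\geq2\sqrt{z^n-1}-u>n(z-1).$$
The last inequality is immediate for $n=3$, and for $n\geq4$ it follows from $u\leq z^{n/2}$ and $z^{n/2}-1\geq n(z-1)$. Thus $r_Y+r_T\geq z$.

\underline{Case 2}: $n=ab$, where $a,b>1$ are coprime.

Let $X$ be the product of the multiplicative groups of the subfields of orders $z^a$ and $z^b$. A product of generators of these two fields over $\F_z$ lies in a regular orbit. So if $X\leq Y$, then $r_Y\geq I_a(z)I_b(z)/(z-1)>z$. Assume therefore that some prime $\rho'\notin\pi$ divides $|X|$. If $z^n-1$ has a primitive prime divisor $\rho\notin\pi$, then $r_T\geq(\rho-1)\rho'/n\geq t$.

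We are left with the case where all primitive prime divisors lie in $\pi$. Let $\Phi$ be their product, counted with multiplicity in $z^n-1$. It is well known that the cyclotomic value $\Phi_n(z)$ is either $\Phi$, or $\Phi$ times a prime divisor of $n$. As $\Phi_n(z)>z^{\varphi(n)}/2$, we have $\Phi>z^{\varphi(n)}/n$. Since $Y$ also contains the Sylow 2-subgroup of $\F_0^\times$, we have $r_Y\geq c(\Phi-1)/n\geq c$, where $c=2$ for odd $n$ and $c=8$ for even $n$. If $n$ is odd, then $n\geq15$ and $3^{\varphi(n)-1}\geq n^2$. If $n$ is even, then we may assume that $z\geq9$, and $9^{\varphi(n)-1}\geq n^2/4$. In both cases $r_Y\geq z$.
\end{proof}

For Lemma \ref{thick} we need the structure of $P$. Let $|\F|=q=p^f$, and let $r$ be a prime for which $P_r=O_r(P)$ is not scalar. By Lemma \ref{basic}(i) and a theorem of P.~Hall \cite[III.13.10]{hup}, the group $P_r$ is a central product of a scalar group and an extraspecial group of order $r^{1+2m}$. Put $e=r^m$. Every $L$-submodule of the symplectic space $\bar P=P_r/Z(P_r)$ is non-degenerate, again by Lemma \ref{basic}(i). So every normal subgroup of $L$ is completely reducible on $\bar P$. As $Y\neq1$, the number $q-1$ is divisible by both $r$ and a prime in $\pi$. In particular, $q\geq7$ and $q>2r$.

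The spans of $B$ and of the groups $P_r$ are commuting matrix algebras. Hence
$$W=W_B\otimes\Big(\bigotimes_rW_r\Big)\otimes W_0,$$
where $W_B$ and $W_r$ are absolutely irreducible modules for $B$ and $P_r$, and $\dim W_r=e$. Each element of $L$ is a tensor product of semilinear maps of the factors. In particular, $L$ acts on the projective space $\mathcal{P}_r$ of $W_r$.

Let $X$ be the group that $L_0$ induces on $\mathcal{P}_r$. It contains $\bar P$ as a normal subgroup, and $\bar X=X/\bar P\leq\Sp_{2m}(r)$. Thus $|X|<r^{2m^2+3m}$. We say that $W$ is \textit{exceptional} if $q=7$, $e\in\{2,3\}$ and $A$ does not centralise $P_r$. In that case there is only one prime $r$.

We use two facts about a soluble, completely reducible subgroup of $\Sp_{2m}(r)$. First, its order is at most $e^{9/2}$, by P\'alfy \cite{pal} and Wolf \cite{wol}. Second, by \cite[Lemma 2.17]{yan} (restated in \cite[Section 2]{yvv}), such a subgroup of $\Sp_6(2)$ has at most 242 elements of order 3 and at most 6 of larger prime order, while such a subgroup of $\Sp_8(2)$ has at most 1883 elements of prime order.

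\begin{lemma}
\label{point}
If $W$ is not exceptional, then some point of $\mathcal{P}_r$ is fixed by no non-trivial $\pi$-element of $X$.
\end{lemma}

\begin{proof}
Consider a subgroup of $\bar X$ of prime order $s\in\pi$ whose commutator with $\bar P$ has order $r^{2j}$. It is the image of exactly $r^{2j}$ subgroups of order $s$ in $X$. Up to a scalar, a generator of one of these acts on $W_r$ as $g\otimes1$, where $g$ has degree $r^j$ and order $s$. The multiplicities of the $s$-th roots of unity as eigenvalues of $g$ differ by at most 1 (see \cite[V.17.13]{hup}). An eigenspace of codimension $d$ contains a proportion less than $q^{-d}$ of the points. Let $\Theta$ be the proportion of points fixed by some non-trivial $\pi$-element. We show that $\Theta<1$.

\underline{Case 1}: $r$ is odd.

Each subgroup contributes at most $2q^{-r^{m-1}(r-1)/2}$, so
$$\Theta\leq2r^{2m^2+3m}(2r+1)^{-r^{m-1}(r-1)/2}.$$
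This is less than 1 if $r\geq5$ and $m\geq2$, or if $r=3$ and $m\geq4$.

Let $m=1$, so that $\bar X$ has at most one involution. For $r\geq7$, we have
$$\Theta\leq2r^2q^{-(r-1)/2}+\tfrac32r^5q^{\lceil r/3\rceil-r}<1.$$
For $r=5$, we have $\Theta\leq25(11^{-2}+11^{-3})+250(2\cdot11^{-3}+11^{-4})<1$. For $r=3$, we may assume that $q\geq13$, and at most $9(q+2)$ of the $q^2+q+1$ points are fixed.

Let $e=27$. The group $\Sp_6(3)$ has $2\cdot7371+1$ involutions, and eigenspaces have dimension at most 6 when $s\geq5$. Thus
$$\Theta\leq14743\cdot3^6\cdot2\cdot7^{-9}+3^{27}\cdot5\cdot7^{-21}<1.$$

Let $e=9$. The group $\Sp_4(3)$ has order $2^7\cdot3^4\cdot5$ and has 1296 subgroups of order 5. These contribute at most $1296\cdot81(4\cdot7^{-7}+7^{-8})<0.53$. Suppose that $2\in\pi$. The image of $K_0$ in $\bar X$ then has odd order and no non-trivial normal 3-subgroup, so its order divides 5. Hence $\bar X$ is a $3'$-group, and the fixed spaces of its subgroups are non-degenerate. So the fixed 2-spaces of its non-scalar involutions meet trivially, and there are at most 10 such involutions. Therefore involutions contribute at most $90(7^{-3}+7^{-6})+81(7^{-4}+7^{-5})<0.31$.

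\underline{Case 2}: $r=2$.

Now $s$ is odd. Eigenspaces have dimension at most $e/2$, and at most $e/4$ if $s\geq5$. If $m\geq6$, then $\Theta\leq|X|q^{-e/2}\leq\frac34\cdot2^{2m^2+3m}7^{-e/2}<1$. So let $m\leq5$, and let $\bar X_1$ be the subgroup generated by the $\pi$-elements of $\bar X$.

Suppose that $\bar X_1$ is insoluble. If $m=5$, then $3\notin\pi$. This is because the only non-abelian simple $3'$-groups are the Suzuki groups, whose orders do not divide $|\Sp_{10}(2)|$. Hence $q\geq11$ and $\Theta\leq2^{65}\cdot4\cdot11^{-24}<1$. If $m\leq4$, then some $\pi$-element acts non-trivially on the socle of $\bar X_1/\Sol(\bar X_1)$, which is a $\pi'$-group. Either it permutes at least three isomorphic factors, or Lemma \ref{simple} gives two prime divisors of $|\bar X|$ that are congruent to 1 modulo an odd prime. Both are impossible, as $|\Sp_8(2)|=2^{16}\cdot3^5\cdot5^2\cdot7\cdot17$.

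So we may assume that $\bar X_1$ is soluble. If $m=5$, then $\Theta\leq e^{13/2}7^{-16}<1$. If $m=4$, then $\Theta\leq941\cdot2^8\cdot2\cdot7^{-8}<1$. If $m=3$, then $\bar X_1$ has at most 122 subgroups of odd prime order. One of order 3 contributes at most $392/7^6$, $816/7^6$ or $960/7^6$, according as $j$ is 1, 2 or 3, and one of order 5 or 7 contributes at most $119/7^6$. So $\Theta\leq122\cdot960/7^6=117120/117649$. If $m=1$, then we may assume that $q>7$, and at most 8 points are fixed.

Finally, let $m=2$. Then $\bar X_1\leq S_6$ and $O_2(\bar X_1)=1$. So either $\bar X_1$ has at most one subgroup of odd prime order, or its elements of odd order form a group of order 9. In the first case, at most $16(q+3)$ points are fixed. In the second, $W_2$ is a tensor product of two 2-spaces. Eight subgroups of order 3 in $X$ act on one factor only, and their fixed points lie on at most 16 projective lines. Each of the other 32 fixes a line and at most two further points, and these points are tensor products of eigenvectors, so they lie on the lines already counted. Hence at most $48(q+1)$ of the $(q^2+1)(q+1)$ points are fixed.
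\end{proof}

We also need an estimate for semilinear elements. Let $\gamma$ be the order of the group that $K_0$ induces on $\mathcal{P}_r$. Put $[e]_z=(z^e-1)/(z-1)$, and let $\sigma$ be the sum of $[e]_{q^{1/s}}$ over the primes $s\in\pi$ that divide $f$.

\begin{lemma}
\label{galois}
We have $[e]_q>\gamma\sigma$. If $t\geq3$, then $[e]_q\geq\gamma(\sigma+rf)$.
\end{lemma}

\begin{proof}
If $\sigma\neq0$, let $s$ be the least prime in the sum, and put $z=q^{1/s}$ and $\theta=q/z$. Then $\sigma\leq2[e]_z<c\,\theta^{1-e}[e]_q$, where $c=3$ for odd $p$ and $c=4$ for $p=2$.

Let $t=2$. We may assume that $\sigma\neq0$, and it suffices to check that $c\gamma\leq\theta^{e-1}$. Since $s$ is odd, $s\neq p$ and $q\neq8$, we have $\theta\geq16$. For odd $e\geq5$, we use $4r^{2m^2+3m}<16^{e-1}$. For $e=3$, we have $s\geq5$ and $z\equiv1\pmod3$, so $\theta\geq256$, while $\gamma\leq216$. For $r=2$, we have $\theta\geq25$, which suffices if $e\geq8$. If $e$ is 2 or 4, then $\gamma$ divides 24 or 11520 respectively. Here either $\theta\geq81$, or $s=3$ and $\gamma$ is at most 8 or 1280 respectively. The inequality holds in each case.

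Let $t\geq3$. Then $p$, $r$ and $\gamma$ are odd. If $f>1$, then $q\geq25$, so $\theta\geq5$ whenever it is defined. The image of $K_0$ in $\bar X$ has odd order and no non-trivial normal $r$-subgroup. Hence $\gamma=9$ if $e=3$, and $\gamma\leq r^2(r+1)/2$ if $e=r\geq5$. Similarly, $\gamma\leq405$ if $e=9$, and $\gamma\leq e^{13/2}$ in the remaining cases, where $e\geq25$. For $e\geq5$, it follows that both $3\gamma5^{1-e}$ and $\gamma rq^{2-e}$ are less than $1/2$, which is enough. For $e=3$, the claim is clear if $f=1$. Otherwise it follows from $18(q+\sqrt q+1)+27f\leq q^2+q+1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{thick}]
Call a pair \textit{good} if it has the two required properties. If $t=2$, then one good pair $(x,y)$ is enough. Indeed, $|A|$ is odd, so $(y,x)$ is inequivalent to $(x,y)$ unless $[x]=[y]$. In that event we use $(x,0)$ instead; our vector $x$ will always be non-zero.

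If $\dim W_B\geq2$, then $B$ has a base $\{u,u'\}$ of independent vectors in $W_B$. This is the theorem of Halasi and Podoski \cite{hp} that a finite linear group of order coprime to the characteristic has a base of size at most 2.

Suppose first that $W$ is not exceptional. Let $w=(\bigotimes_r w_r)\otimes v$, where $w_r$ spans a point given by Lemma \ref{point} and $0\neq v\in W_0$. Let $x=u\otimes w$, where $u$ is any non-zero vector if $\dim W_B=1$. Since $[K,A]\leq K_0$, stabilisers in $A$ may be computed using $K_0$-orbits. Let $Q$ be a Hall $\pi$-subgroup of the stabiliser of $x$ in $K_0A$. Then $K_0Q=K_0A[x]$, and $Q\cap L_0\leq D$ by the choice of $w$. So $A[x]\cap A[y]\leq D$, provided that every element of $Q$ stabilising the $K_0$-orbit of $y$ is $\F$-linear.

\underline{Case 1}: $W$ is not exceptional and $\dim W_B\geq2$.

We vary the second vector inside a plane, as in the treatment of semilinear groups in \cite{hp}. The group $Q$ stabilises $W_B\otimes w$, which is the span of the $B$-orbit of $x$. Let $\Pi=\langle u,u'\rangle\otimes w$. By averaging projections, we find a $Q_\Pi$-invariant complement $\F y_0$ to $\F x$ in $\Pi$. Apply Lemma \ref{coprime}(i) to the non-zero vectors of $\F y_0$, taken modulo scalars of $\pi$-order. This lets us choose $y_0$ so that every element of $Q_\Pi$ multiplies it by a scalar of $\pi$-order. Put $y_\lambda=y_0+\lambda x$ for $\lambda\in\F$. Each $\{x,y_\lambda\}$ spans $\Pi$, and so is a base for $B$.

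Suppose that $y_\lambda^g=y_{\lambda'}^k$, where $g\in Q$ and $k\in K_0$. The left side lies in $W_B\otimes w$, and $k$ acts trivially on the factor $W_B$. Hence $y_\lambda^g=\kappa y_{\lambda'}$ for a scalar $\kappa$ of $\pi'$-order. So $g\in Q_\Pi$, and comparing coefficients gives $\kappa=1$ and $\lambda^g=\lambda'$.

It follows that $(x,y_\lambda)$ is good for each of the $fI_f(p)$ elements $\lambda$ that generate $\F$ as a field. These vectors $y_\lambda$ meet at least $fI_f(p)/|C|$ orbits of $K_0A[x]$. So they meet at least $fI_f(p)/|L:L_0|$ orbits of $KA[x]$. This number is at least $p$, since $|L:L_0|\leq f$, and since for $q=4$ the condition $Y\neq1$ forces $L=L_0$. As $p\geq t$, we are done.

\underline{Case 2}: $W$ is not exceptional and $\dim W_B=1$.

Here $x$ alone is a base for $B$, and we may fix a prime $r$ with $P_r$ not scalar. The group that $Q$ induces on $\mathcal{P}_r$ is $Q/(Q\cap L_0)$, which embeds in $\Aut(\F)$. By Galois descent, its subgroup of prime order $s$ fixes $[e]_{q^{1/s}}$ points. So by Lemma \ref{coprime}(i), there are at least $[e]_q-\gamma\sigma$ points whose $K_0$-orbits are stabilised only by $\F$-linear elements of $Q$. Replacing $w_r$ in $x$ by a vector spanning such a point gives a vector $y$ with $(x,y)$ good.

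By Lemma \ref{galois}, there is at least one such point, which settles the case $t=2$. Orbits of $KQ$ on $\mathcal{P}_r$ have length at most $\gamma f$. So for $t\geq3$ the same lemma gives at least $r\geq t$ inequivalent good pairs.

\underline{Case 3}: $W$ is exceptional.

Now $L=L_0$ and $W=W_B\otimes W_r\otimes W_0$, and $K$ acts trivially on the factor $W_B$. We first choose non-zero $u,u'\in W_B$ such that any element of $A$ fixing both $\F u$ and $\F u'$ acts as a scalar on $W_B$. This is trivial if $\dim W_B=1$. Otherwise apply \cite{hp} to the $p'$-group generated by the scalars and the first tensor factors of the elements of $A$. We obtain a 2-space with trivial pointwise stabiliser. Take $u\neq0$ in it, and take a complement $\F u''$ to $\F u$ that is invariant under the joint stabiliser of $\F u$ and the 2-space. Then $u'=u+u''$ has the required property. In particular, $\{u,u'\}$ is a base for $B$.

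Let $\{r,s\}=\{2,3\}$, so that $|Y|=s$. The image of $A$ in $X$ is a non-trivial subgroup of $C_3$ or $Q_8$. Its unique subgroup of order $s$ is generated by the image of a matrix $\xi$, which in a suitable basis is $\mathrm{diag}(1,2)$ or $\mathrm{diag}(-1,1,1)$. Let $w_1$ and $w_2$ be eigenvectors of $\xi$ with different eigenvalues $\alpha_1,\alpha_2\in Y$. We claim that
$$x=u\otimes w_1\otimes v,\qquad y=u'\otimes w_2\otimes v$$
form a good pair, where $0\neq v\in W_0$.

If not, then $A[x]\cap A[y]$ contains an element $a=1\otimes\xi\otimes a_0$. The group generated by the scalars and the $W_r$-factors of the elements of $K$ has the form $Y\times K_r$, where $K_r$ is a $\pi'$-group containing the scalars of $\pi'$-order. Similarly we obtain $Y\times\tilde K$ on $W_0$, and $K\leq1\otimes K_r\otimes\tilde K$. Since $x^a\in[x]$ and $y^a\in[y]$, both $\alpha_1v^{a_0}$ and $\alpha_2v^{a_0}$ lie in the $\tilde K$-orbit of $v$. This contradicts Lemma \ref{coprime}(iv), and the claim follows.

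If $r=2$, then $t=2$ and we have finished. Let $r=t=3$. Let $\F w_1$ be the $(-1)$-eigenspace of $\xi$, and consider the eight points of its other eigenspace. Each of the four subgroups of order 3 in $\bar P$ fixes three points, exactly one of which is fixed by $\xi$. These four points are distinct, as $P_r$ is irreducible. So among the eight points we can find $\F w_2$ with non-trivial stabiliser in $\bar P$, and $\F w_3$ with trivial stabiliser in $\bar P$. They lie in different $L$-orbits.

The point $\F w_3$ is not in the $L$-orbit of $\F w_1$ either. If it were, it would be fixed by two distinct involutions of $X$, whose product is a non-trivial element of $\bar P$. Therefore $(w_1,w_2)$, $(w_1,w_3)$ and $(w_3,w_1)$ give three inequivalent good pairs.
\end{proof}

\end{document}
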